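\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem,microtype}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\defn{\textbf}
\newcommand*\C{\mathsf{C}}
\newcommand*\D{\mathsf{D}}
\newcommand*\J{\mathsf{J}}
\newcommand*\Set{\mathsf{Set}}
\newcommand*\op{\mathsf{op}}
\newcommand*\Ind{\mathsf{Ind}}
\newcommand*\Sind{\mathsf{Sind}}
\newcommand*\Rec{\mathsf{Rec}}
\newcommand*\Fact{\mathsf{Fact}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the decomposition of sifted colimits\\ in categories with pullbacks}
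\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Chen's theorem that, for a category with pullbacks and an uncountable regular $\kappa \le \infty$, freely adjoining $\kappa$-small sifted colimits amounts to adjoining first reflexive coequalizers and then $\kappa$-small filtered colimits.
The proof shows that any map from a finitely presented presheaf to a sifted colimit of representables factors through a reflexive coequalizer of representables, and then reorders a directed set.
It applies equally to categories with weak pullbacks or with binary coproducts.
\end{abstract}

\section{Introduction}

A small category $\J$ is \defn{sifted} if colimits of shape $\J$ commute with finite products of sets.
Filtered categories are sifted.
So is the shape of a \defn{reflexive pair}, which consists of morphisms $s, t : H \rightrightarrows X$ admitting some $r : X \to H$ with $sr = tr = 1_X$; the coequalizer of such a pair is a \defn{reflexive coequalizer}.
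General references are \cite{AR01} and \cite{ARV11}.

Whether these two examples account for all sifted colimits is a question about free cocompletions, which we realize as full subcategories of presheaf categories \cite[5.35]{Kel82}.
Let $\C$ be a locally small category and $\kappa \le \infty$ an infinite regular cardinal.
Here ``$\kappa$-small'' means of cardinality $< \kappa$, and ``$\infty$-small'' means small.
Inside $[\C^\op, \Set]$, put
\begin{align*}
\Sind_\kappa(\C) &:= \text{closure of the representables under $\kappa$-small sifted colimits}, \\
\Ind_\kappa(\C) &:= \text{closure of the representables under $\kappa$-small filtered colimits}, \\
\Rec(\C) &:= \text{closure of the representables under reflexive coequalizers},
\end{align*}
dropping the subscript when $\kappa = \infty$.
The equivalence $\Sind(\C) \simeq \Ind(\Rec(\C))$ is due to Ad\'amek--Rosick\'y \cite[2.3(2)]{AR01} when $\C$ has finite coproducts, and to Ad\'amek--Rosick\'y--Vitale \cite[5.1]{ARV01} when $\C$ is complete.
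It fails for general $\C$ \cite{AR01,ARV10}; indeed, Kawase \cite{Kaw26} recently found a small $\C$ for which $\Sind(\C)$ is not finitely accessible.
Chen \cite[5.1]{Che21} proved that
\begin{equation*}
\Sind_\kappa(\C) \simeq \Ind_\kappa(\Rec(\C))
\end{equation*}
whenever $\C$ has pullbacks and $\kappa$ is uncountable.

We reprove Chen's theorem in this generality (Theorem~\ref{thm:main}), along with its consequence for the existence and preservation of sifted colimits (Corollary~\ref{cor:preserve}).
The only earlier proof we know is the original one, which has three stages.
It determines $\Rec(\C)$ by a calculus of concatenated graphs \cite[\S2]{Che21}.
It deduces that $\Rec(\J)$ is filtered for sifted $\J$ with pullbacks \cite[\S3]{Che21}.
And it reduces iterated sifted colimits to single ones over such $\J$, through a theorem on saturated classes of $\kappa$-small weights \cite[\S4]{Che21}.
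We need none of these three results.
Beyond the Yoneda lemma and basic properties of colimits, we use only that in $\Set$, sifted colimits commute with finite products and filtered colimits with finite limits.

Section~\ref{sec:fact} contains the main step, a factorization property of the objects of $\Sind(\C)$.
It rests on the fact that in a connected category with pullbacks, any two objects are joined by a span.
Chen uses this fact in \cite[3.1]{Che21} to enlarge one parallel pair in a sifted category to a reflexive pair, and our Lemma~\ref{lem:span} adapts his argument.
Our observation is that the argument can be applied to all the relations of a finite presentation at once, over the given presheaf.
There is then nothing left to concatenate.

Section~\ref{sec:directed}, which involves neither pullbacks nor sifted colimits, turns the factorization property into a directed colimit.
The criterion behind it is familiar from Lazard's theorem on flat modules \cite{Laz69} and from Lenzing \cite[2.1]{Len83}; see \cite[1.2]{Pos23} for accessible categories.
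We prove a version that keeps track of $\kappa$, by a reindexing of the kind long used for pro-objects \cite{MS82}.
The theorem follows in Section~\ref{sec:main}.
Section~\ref{sec:further}, which is not needed for it, recovers Chen's description of $\Rec(\C)$, treats $\kappa = \omega$, and weakens the hypothesis on $\C$.

\section{Factorizations and pullbacks}
\label{sec:fact}

We identify each object of $\C$ with the presheaf it represents, and write $\Hom$ for maps of presheaves.
Colimits are formed in $[\C^\op, \Set]$ unless we say otherwise.
Connected categories are nonempty.

A presheaf is \defn{free} if it is a small coproduct of representables, and \defn{finite free} if the coproduct is finite.
A \defn{presentation} of a presheaf $\phi$ is a coequalizer diagram $P_1 \rightrightarrows P_0 \to \phi$ with $P_0, P_1$ free.
We call $\phi$ \defn{$\kappa$-presented} if it has a presentation with fewer than $\kappa$ summands in $P_0$ and $P_1$, and \defn{finitely presented} in the case $\kappa = \omega$.
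We call $\phi$ \defn{basic} if it is the coequalizer of a reflexive pair of representables.
Basic presheaves are finitely presented and lie in $\Rec(\C)$.

By the Yoneda lemma, $\Hom(X, -)$ is evaluation at $X \in \C$, so it preserves all colimits.
Taking finite products and finite limits of such functors, we see that
\begin{itemize}
\item $\Hom(P, -)$ preserves sifted colimits when $P$ is finite free;
\item $\Hom(A, -)$ preserves filtered colimits when $A$ is finitely presented.
\end{itemize}

For a map of presheaves $u : P \to \phi$, let $\Fact(u)$ be the category of its factorizations through representables.
An object is a triple $(X, e, x)$ with $X \in \C$ and
\begin{equation*}
P \xrightarrow{\;e\;} X \xrightarrow{\;x\;} \phi, \qquad xe = u.
\end{equation*}
A morphism $(X, e, x) \to (X', e', x')$ is an $f : X \to X'$ with $fe = e'$ and $x'f = x$.
The first lemma holds for every $\C$.
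It says that $\phi$ has a sifted category of elements, which for small $\C$ is part of \cite[2.6]{AR01}.

\begin{lemma}
\label{lem:connected}
If $\phi \in \Sind(\C)$, then $\Fact(u)$ is connected for every $u : P \to \phi$ with $P$ finite free.
\end{lemma}
\begin{proof}
If $\phi$ is representable, then $(\phi, u, 1)$ is terminal in $\Fact(u)$.
So let $\phi = \varinjlim_{j \in \J} \phi_j$ be a sifted colimit, with injections $\iota_j$, of presheaves satisfying the conclusion.

A \emph{lift} of $u$ is a pair $(j, v)$ with $v : P \to \phi_j$ and $\iota_j v = u$.
Given a lift, composition with $\iota_j$ maps the connected category $\Fact(v)$ into a single component $K(j, v)$ of $\Fact(u)$.
For $\alpha : j \to k$ in $\J$, this functor factors through $\Fact(\phi_\alpha v)$, so $K(j, v) = K(k, \phi_\alpha v)$.
Since $\Hom(P, \phi) = \varinjlim_j \Hom(P, \phi_j)$, lifts exist, and any two are linked by a zigzag of such steps.
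Hence all lifts give the same component $K$.

Now let $(X, e, x)$ be any object of $\Fact(u)$.
Since $X$ is representable, $x = \iota_j x'$ for some $j$ and some $x' : X \to \phi_j$.
Then $(X, e, x) \in K(j, x'e) = K$.
\end{proof}

\begin{lemma}
\label{lem:span}
Let $\C$ have pullbacks, and let $\phi \in \Sind(\C)$.
Suppose $p, q : P \rightrightarrows X$ and $x : X \to \phi$ satisfy $xp = xq$, where $P$ is finite free and $X \in \C$.
Then there are a reflexive pair $s, t : H \rightrightarrows X$ in $\C$ and a map $k : P \to H$ such that
\begin{equation*}
sk = p, \qquad tk = q, \qquad xs = xt.
\end{equation*}
\end{lemma}
\begin{proof}
Put $u := (xp, x) = (xq, x) : P \sqcup X \to \phi$.
Every cospan
\begin{equation*}
(X_1, e_1, x_1) \longrightarrow (X_0, e_0, x_0) \longleftarrow (X_2, e_2, x_2)
\end{equation*}
in $\Fact(u)$ can be completed to a commutative square.
Indeed, the pullback $Y = X_1 \times_{X_0} X_2$ in $\C$ is also a pullback of presheaves, so $e_1, e_2$ induce a map $P \sqcup X \to Y$; and both composites $Y \to X_i \to \phi$ equal $Y \to X_0 \to \phi$.

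It follows that ``being joined by a span'' is a transitive relation on the objects of $\Fact(u)$.
It is also reflexive and symmetric, and it holds between the two ends of any morphism.
By Lemma~\ref{lem:connected}, it therefore holds between any two objects.
A span joining $(X, (p, 1_X), x)$ to $(X, (q, 1_X), x)$ is a commutative diagram
\begin{equation*}
\begin{tikzcd}[column sep=5em]
& X \ar[dr, "x"] \\
P \sqcup X \ar[ur, "{(p, 1_X)}"] \ar[r, dashed, "{(k, r)}"{pos=.65}] \ar[dr, "{(q, 1_X)}"'] &
H \ar[u, dashed, "s"'] \ar[d, dashed, "t"] \ar[r, dashed] & \phi \\
& X \ar[ur, "x"']
\end{tikzcd}
\end{equation*}
with $H \in \C$.
This gives the three equations, as well as $sr = tr = 1_X$.
\end{proof}

\begin{proposition}
\label{prop:factor}
Let $\C$ have pullbacks, and let $\phi \in \Sind(\C)$.
Every map $f : A \to \phi$ with $A$ finitely presented factors through a basic presheaf.
\end{proposition}
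\begin{proof}
Let $c : P_0 \to A$ be the coequalizer of maps $p, q : P_1 \rightrightarrows P_0$ between finite free presheaves.
By Lemma~\ref{lem:connected}, $fc$ has a factorization $(X, e, x)$.
Apply Lemma~\ref{lem:span} to $ep, eq : P_1 \rightrightarrows X$ and $x$, and let $\pi : X \to B$ be the coequalizer of the resulting reflexive pair $s, t$.
From $xs = xt$ we get $g : B \to \phi$ with $g\pi = x$.
From $\pi ep = \pi sk = \pi tk = \pi eq$ we get $h : A \to B$ with $hc = \pi e$.
Then $ghc = xe = fc$, whence $gh = f$.
\end{proof}

\section{\texorpdfstring{$\kappa$}{kappa}-small directed colimits}
\label{sec:directed}

In this section $\C$ is arbitrary.
We first recall two standard facts about presentations.

\begin{lemma}
\label{lem:presented}
Let $\kappa \le \infty$ be an infinite regular cardinal.
\begin{enumerate}[label=(\alph*)]
\item The $\kappa$-presented presheaves are closed under $\kappa$-small colimits.
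\item Each $\kappa$-presented presheaf is the colimit of a diagram of finitely presented presheaves over a $\kappa$-small directed poset.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)
For $\kappa$-small coproducts, take the coproduct of the presentations.
For the coequalizer of a pair $\psi \rightrightarrows \phi$, take presentations $Q_1 \rightrightarrows Q_0 \to \psi$ and $P_1 \rightrightarrows P_0 \to \phi$.
Since $Q_0$ is free and $P_0 \to \phi$ is pointwise surjective, the two composites $Q_0 \rightrightarrows \phi$ lift to $P_0$.
The coequalizer is then presented by $P_1 \sqcup Q_0 \rightrightarrows P_0$.

(b)
In a presentation $P_1 \rightrightarrows P_0$, each of the two maps sends each summand of $P_1$ into a single summand of $P_0$.
Consider the pairs $(S_1, S_0)$ of finite sets of summands such that both maps send the members of $S_1$ into members of $S_0$.
They form a $\kappa$-small directed poset under inclusion, and $P_1 \rightrightarrows P_0$ is the colimit of the corresponding restrictions.
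Now pass to coequalizers.
\end{proof}

\begin{lemma}
\label{lem:reindex}
Let $\kappa \le \infty$ be uncountable regular.
Let $\phi$ be the colimit of a diagram $(A_i, a_{ij})$ of finitely presented presheaves over a $\kappa$-small directed poset $I$.
Suppose each injection $a_i : A_i \to \phi$ factors through a finitely presented presheaf $B_i$.
Then $\phi$ is the colimit of a diagram over a $\kappa$-small directed poset whose objects are among the $B_i$.
\end{lemma}
\begin{proof}
Restricting the diagram along the projection $I \times \omega \to I$, we may assume that $I$ has no maximal element.
Write $a_i$ as $A_i \xrightarrow{u_i} B_i \xrightarrow{b_i} \phi$.
Since $B_i$ is finitely presented, $b_i = a_{i^+} v_i$ for some $i^+ > i$ and some $v_i : B_i \to A_{i^+}$.
The maps $v_i u_i$ and $a_{i i^+}$ agree after composing with $a_{i^+}$.
Since $A_i$ is finitely presented, we may therefore increase $i^+$ so that
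\begin{equation}
\label{eq:interleave}
v_i u_i = a_{i i^+}.
\end{equation}

Define $i \prec j$ to mean $i^+ \le j$.
This is a strict partial order on $I$ in which every finite set has a strict upper bound, so its reflexive closure is directed.
For $i \prec j$, put
\begin{equation*}
b_{ij} := u_j \, a_{i^+ j} \, v_i : B_i \longrightarrow B_j.
\end{equation*}
By \eqref{eq:interleave}, $b_{jk} b_{ij} = b_{ik}$ whenever $i \prec j \prec k$.
With identities added, the $b_{ij}$ thus form a diagram.

It remains to see that the two diagrams have the same cocones.
A cocone $(f_i)$ on the $A_i$ gives maps $g_i := f_{i^+} v_i$, which form a cocone on the $B_i$ by \eqref{eq:interleave}.
Conversely, a cocone $(g_i)$ on the $B_i$ gives maps $f_i := g_i u_i$, with $f_i = f_k a_{ik}$ for $i \prec k$ by \eqref{eq:interleave}.
For $i \le j$, choosing $k$ with $i, j \prec k$ then yields $f_j a_{ij} = f_k a_{ik} = f_i$, so $(f_i)$ is a cocone.
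These two constructions are natural in the vertex, and they are mutually inverse because $v_i u_i = a_{i i^+}$ and $u_{i^+} v_i = b_{i i^+}$.
\end{proof}

\section{The decomposition of sifted colimits}
\label{sec:main}

We can now prove \cite[5.1]{Che21}, which is part (b) below.
The passage from (a) to (b) is the usual recognition argument for free cocompletions (compare \cite[5.62]{Kel82}).

\begin{theorem}
\label{thm:main}
Let $\C$ be a locally small category with pullbacks, and let $\kappa \le \infty$ be uncountable regular.
\begin{enumerate}[label=(\alph*)]
\item Every $\phi \in \Sind_\kappa(\C)$ is the colimit of a diagram of basic presheaves over a $\kappa$-small directed poset.
\item The restricted Yoneda embedding $N : \Sind_\kappa(\C) \to [\Rec(\C)^\op, \Set]$, $N\phi = \Hom(-, \phi)$, induces an equivalence
\begin{equation*}
\Sind_\kappa(\C) \simeq \Ind_\kappa(\Rec(\C)).
\end{equation*}
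\end{enumerate}
\end{theorem}
\begin{proof}
(a)
By Lemma~\ref{lem:presented}, $\phi$ is $\kappa$-presented, and so is a $\kappa$-small directed colimit of finitely presented presheaves.
By Proposition~\ref{prop:factor}, each injection factors through a basic presheaf.
Apply Lemma~\ref{lem:reindex}.

(b)
The objects of $\Rec(\C) \subseteq \Sind_\kappa(\C)$ are finitely presented by Lemma~\ref{lem:presented}(a), so $N$ preserves $\kappa$-small filtered colimits.
It also sends $\Rec(\C)$ onto the representables.
Writing $\phi = \varinjlim_i B_i$ as in (a), we get $N\phi = \varinjlim_i NB_i \in \Ind_\kappa(\Rec(\C))$.
For any $\psi \in \Sind_\kappa(\C)$, the Yoneda lemma shows that $N$ induces a bijection
\begin{equation*}
\Hom(\phi, \psi) \cong \varprojlim_i \Hom(B_i, \psi) \cong \varprojlim_i \Hom(NB_i, N\psi) \cong \Hom(N\phi, N\psi).
\end{equation*}
So $N$ is full and faithful, and its essential image is therefore closed under $\kappa$-small filtered colimits.
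That image contains the representables, hence is all of $\Ind_\kappa(\Rec(\C))$.
\end{proof}

\begin{corollary}[{\cite[5.2]{Che21}}]
\label{cor:preserve}
Let $\kappa \le \infty$ be uncountable regular, and let $\C$ have pullbacks, reflexive coequalizers and $\kappa$-small filtered colimits.
Then $\kappa$-small sifted colimits exist in $\C$.
If a functor $F : \C \to \D$ preserves reflexive coequalizers and $\kappa$-small filtered colimits, then it preserves $\kappa$-small sifted colimits.
\end{corollary}
\begin{proof}
Let $G : \J \to \C$ be a $\kappa$-small sifted diagram, and write its colimit in presheaves as $\phi = \varinjlim_i B_i$ by Theorem~\ref{thm:main}(a).
Let $L_i$ be the coequalizer \emph{in $\C$} of a reflexive pair presenting $B_i$, and let $\eta_i : B_i \to L_i$ be the comparison map.

Call a presheaf $\psi$ \emph{admissible} if it sends reflexive coequalizers and $\kappa$-small filtered colimits in $\C$ to limits.
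For such $\psi$, composition with $\eta_i$ is a bijection $\psi(L_i) \cong \Hom(B_i, \psi)$.
Representables are admissible, so $\eta_i$ is a reflection of $B_i$ into $\C$, and the $L_i$ form a diagram for which the $\eta_i$ are natural.
Let $L$ be its colimit in $\C$.
The $\eta_i$ induce a map $\phi \to L$, that is, a cocone on $G$ with vertex $L$.
For admissible $\psi$, this cocone induces a bijection
\begin{equation*}
\psi(L) \cong \varprojlim_i \psi(L_i) \cong \varprojlim_i \Hom(B_i, \psi) \cong \Hom(\phi, \psi) \cong \varprojlim_{j \in \J} \psi(Gj).
\end{equation*}
The presheaves $\psi = \C(-, Z)$ show that the cocone is a colimit, and the presheaves $\psi = \D(F-, Z)$ show that $F$ preserves it.
\end{proof}

\section{Finite colimits and weaker hypotheses}
\label{sec:further}

The description of $\Rec(\C)$ with which the original proof begins \cite[2.2]{Che21} is the equivalence of (i) and (ii) in the next statement.

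\begin{corollary}
\label{cor:rec}
If $\C$ has pullbacks, the following conditions on a presheaf $\phi$ are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\phi$ is basic;
\item $\phi \in \Rec(\C)$;
\item $\phi \in \Sind_\omega(\C)$;
\item $\phi$ is finitely presented and lies in $\Sind(\C)$.
\end{enumerate}
Consequently, Theorem~\ref{thm:main} also holds for $\kappa = \omega$.
\end{corollary}
\begin{proof}
Each condition implies the next, using Lemma~\ref{lem:presented}(a) for the last step.
Assume (iv).
By Proposition~\ref{prop:factor} applied to $1_\phi$, the presheaf $\phi$ is a retract of a basic $B$, hence the coequalizer of $1_B$ and an idempotent on $B$.
If $B$ is presented by $H \rightrightarrows X$ in $\C$, the proof of Lemma~\ref{lem:presented}(a) exhibits some $x : X \to \phi$ as the coequalizer of a pair $p, q : H \sqcup X \rightrightarrows X$.
Lemma~\ref{lem:span} gives a reflexive pair in $\C$ which is coequalized by $x$ and through which $p, q$ jointly factor.
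So $x$ is the coequalizer of that pair too, proving (i).

Thus for $\kappa = \omega$, part (a) of the theorem holds with a one-element poset, and part (b) follows from it as before.
\end{proof}

\begin{remark}
Pullbacks were used only to complete cospans to squares in the proof of Lemma~\ref{lem:span}.
A compatible pair of maps $e_1, e_2$ out of $P \sqcup X$ is the same as a nonempty finite family of cones over $X_1 \to X_0 \leftarrow X_2$, one for each summand.
So all of our results hold, with the same proofs, if pullbacks are replaced by the following condition:
\begin{quote}
for every cospan in $\C$ and every nonempty finite family of cones over it, there is a cone through which each member of the family factors.
\end{quote}
This holds if $\C$ has weak pullbacks.
It also holds if $\C$ has binary coproducts, by taking the coproduct of the vertices.
The decomposition theorems of \cite{AR01}, \cite{ARV01} and \cite{Che21} recalled in the Introduction are therefore all cases of one argument.
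\end{remark}

\end{document}
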